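\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Planar monomials without Weil's Theorem]{Planar monomials in characteristic two\\ without Weil's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar functions in characteristic two are a source of finite projective planes. Schmidt and Zhou proved that, for odd $t>1$, only finitely many fields $\F_{2^n}$ admit a planar function $x\mapsto cx^t$ with $c\ne0$. Their proof and the later ones apply Weil's Theorem to an absolutely irreducible curve. We give a short self-contained proof that requires neither a theorem on curves nor an irreducibility test. It consists of one substitution and one dimension count for polynomials in a single variable, and it applies to every $t$ that is not a power of~$2$.
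\end{abstract}

\maketitle


\section{Introduction}

For odd $q$, one calls $f:\F_q\to\F_q$ \emph{planar} when all of the difference maps $x\mapsto f(x+\e)-f(x)$ with $\e\ne0$ are bijective. The notion goes back to the work of Dembowski and Ostrom~\cite{DemOst1968} on finite projective planes. For even $q$, a difference map is never bijective, and Zhou~\cite{Zho2013} found the modification that restores the connection to projective planes.

\begin{definition}
Let $q$ be a power of $2$. We call $f:\F_q\to\F_q$ \emph{planar} if, whenever $\e\in\F_q^*$, the map
\begin{equation}
x\mapsto f(x+\e)+f(x)+\e x   \label{eqn:planar}
\end{equation}
is a bijection of $\F_q$.
\end{definition}

Schmidt and Zhou~\cite{SchZho2014} related these functions to codes over $\mathbb{Z}_4$ and asked which monomials are planar.

\begin{definition}
The \emph{planar exponents} of $\F_{2^n}$ are the positive integers $t<2^n$ for which at least one of the functions $x\mapsto cx^t$ with $c\in\F_{2^n}^*$ is planar.
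\end{definition}

Besides the powers of $2$, examples are $2^k+1$ for $n=2k$~\cite{SchZho2014} and $4^k(4^k+1)$ for $n=6k$~\cite{SchZie2014}. In these two families the exponent grows with the field. The main theorem of~\cite{SchZho2014} says that, for odd exponents, this is unavoidable.

\begin{theorem}[Schmidt and Zhou]
\label{thm:odd}
No odd integer $t>1$ is a planar exponent of infinitely many of the fields $\F_{2^n}$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The argument is explicit and covers even exponents at no extra cost. It gives the following result, which contains Theorem~\ref{thm:odd}.

\begin{theorem}
\label{thm:explicit}
If $t$ is a planar exponent of $\F_{2^n}$ and is not a power of~$2$, then $2^n<34\,t^9$.
\end{theorem}

The original proof of Theorem~\ref{thm:odd} analyses the singular points of a plane curve, obtains an absolutely irreducible component from Bezout's Theorem, and then applies Weil's Theorem. The simplest earlier proof that we know is due to M\"uller and Zieve~\cite{MulZie2015}, who obtain Theorem~\ref{thm:explicit} with the better bound $2^n<t^4$. They pass to a curve of the form $Y^{t-2}=g(X)$, prove its absolute irreducibility with Capelli's theorem on binomials, and invoke Weil's Theorem in a version for singular plane curves. Bartoli and Schmidt~\cite{BarSch2019} extended that result from monomials to arbitrary polynomials, again using Weil's Theorem. Thus each of these proofs rests on the Riemann hypothesis for curves over finite fields.

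We keep the first step of M\"uller and Zieve, in different coordinates, and replace all of the rest by the short Lemma~\ref{lem:level_sets}. The only facts about $\F_q$ that we use are that $\F_q^*$ is cyclic, that squaring is an automorphism, and that functions on $\F_q$ are given by polynomials of degree less than $q$.

The estimate in that lemma is a weak form of a classical one, for which elementary proofs were given by Stepanov~\cite{Ste1970} and W.~M.~Schmidt~\cite[Ch.~I]{Sch1976}; see Kopparty~\cite{Kop2026} for a recent treatment by the polynomial method. From this circle of ideas we take the use of products of coprime-degree polynomials. We follow Bombieri~\cite{Bom1974} in working with Frobenius powers and in deducing the existence of solutions from upper bounds. Bounding the size of a set by showing that all functions on it have low degree is the method of Smolensky~\cite{Smo1987}, which Kopparty~\cite{Kop2011} adapted to power residue symbols in characteristic two. Our contribution is to combine these ideas into an argument that needs only an explicit basis of the polynomial ring. In particular, it involves no derivatives, no multiplicities of zeros, and no Riemann--Roch spaces.


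\section{Planar monomial functions}
\label{sec:monomials}

From now on, $q=2^n$. We first show that a planar monomial yields a polynomial that almost never takes a nonzero $d$th power as a value.

\begin{proposition}
\label{pro:reduction}
Let $t$ be a planar exponent of $\F_q$ that is not a power of~$2$. Put $d=\gcd(t-2,q-1)$ and $N=(q-1)/d$. Then there is a nonzero polynomial $P\in\F_q[X]$, whose degree is less than $t$ and coprime to $d$, such that
\[
P(x)^N\ne1\quad\text{for all $x\in\F_q\setminus\{0,1\}$}.
\]
\end{proposition}

\begin{proof}
Let $f(x)=cx^t$ be planar, where $c\in\F_q^*$, and put
\[
P(X)=c\,\frac{(X+1)^t+X^t+1}{X^2+X}.
\]
This is a polynomial because the numerator vanishes at $0$ and $1$. Write $t=2^r\ell$ with $\ell\ge3$ odd. The numerator is the $2^r$th power of $(X+1)^\ell+X^\ell+1$, which has degree $\ell-1$. Hence $\deg P=t-2-2^r$, and this is coprime to $d$ since $d$ is an odd divisor of $t-2$.

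Suppose that $P(x)^N=1$ for some $x\in\F_q\setminus\{0,1\}$. The $(t-2)$th powers in $\F_q^*$ form the subgroup of order $N$, so $\lambda^{t-2}P(x)=1$ for some $\lambda\in\F_q^*$. The nonzero elements $y=\lambda x$ and $\e=\lambda(x+1)$ then satisfy
\[
f(y+\e)+f(y)+f(\e)=\lambda^t(x^2+x)P(x)=\lambda^2(x^2+x)=\e y.
\]
Therefore the map~\eqref{eqn:planar} takes the value $f(\e)$ at both $0$ and $y$, contrary to the planarity of $f$.
\end{proof}

\begin{remark}
Proposition~\ref{pro:reduction} is the reduction of~\cite{MulZie2015} after the substitution $X\mapsto X/(X+1)$, which serves to make the degree coprime to $d$.
\end{remark}

Away from the roots of $P$, the function $x\mapsto P(x)^N$ takes its values among the $d$th roots of unity. We shall see that, for large $q$, none of these values is taken much more often than $q/d$ times. It will follow that the value $1$ cannot be avoided.


\section{Estimation of level sets}
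\label{sec:level_sets}

The number $Q$ in the following lemma is a free parameter, which will later be chosen to depend only on $t$.

\begin{lemma}
\label{lem:level_sets}
Let $q-1=dN$ for positive integers $d$ and $N$, and let $P\in\F_q[X]$ be a nonzero polynomial whose degree $m$ is coprime to $d$. Let $Q$ be a power of~$2$ and put $w=\lceil N/Q\rceil$. If $x\mapsto P(x)^N$ is constant on a subset $S$ of $\F_q^*$, then
\[
\abs{S}\le N+mdw+dQ^2.
\]
\end{lemma}

\begin{proof}
Since $m$ and $d$ are coprime, each integer $k\ge md$ can be written as $im+jd$ with integers $i,j\ge0$. Fix such a representation and put $h_k=P^iX^{jd}$. Then $h_k$ has degree $k$, and $h_k(x)^N=P(x)^{iN}$ is constant on $S$.

For $0\le s<q$, write $s=kw+a$ with $0\le a<w$ and define
\[
B_s=\begin{cases}
X^s & \text{for $s<mdw$}\\
X^ah_k^w & \text{for $s\ge mdw$}.
\end{cases}
\]
As $\deg B_s=s$, these polynomials form a basis for the polynomials of degree less than $q$. Hence they span the $\F_q$-vector space $V$ of all functions from $S$ to $\F_q$. Since $y\mapsto y^Q$ is an automorphism of $\F_q$, the functions $x\mapsto B_s(x)^Q$ also span $V$.

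Now let $s\ge mdw$ and write $wQ=N+e$, so that $0\le e<Q$. Then
\[
B_s(x)^Q=h_k(x)^N\cdot x^{aQ}h_k(x)^e,
\]
and the first factor is constant on $S$. We have $aQ\le(w-1)Q<N$, and $k\le dQ$ because $kw\le q-1=dN\le dQw$. So $B_s^Q$ agrees on $S$ with a polynomial of degree at most $aQ+ke<N+dQ^2$.

Therefore $V$ is spanned by the $N+dQ^2$ monomials of degree less than $N+dQ^2$, together with the at most $mdw$ functions $B_s^Q$ with $s<mdw$. Since $\dim V=\abs{S}$, the lemma follows.
\end{proof}


\section{Proof of Theorems~\ref{thm:odd} and~\ref{thm:explicit}}
\label{sec:main_proof}

Let $t$ be a planar exponent of $\F_q$ that is not a power of~$2$, so that $t\ge3$. Take $d$, $N$, and $P$ from Proposition~\ref{pro:reduction} and put $m=\deg P$. Then $d<t$ and $m<t$. Let $Q$ be the power of $2$ satisfying $2t^3\le Q<4t^3$ and put $w=\lceil N/Q\rceil$.

If $x\in\F_q^*$ is neither $1$ nor one of the at most $m$ roots of $P$, then $P(x)^N$ is one of the $d-1$ nontrivial $d$th roots of unity. Applying Lemma~\ref{lem:level_sets} to each of these $d-1$ values, we obtain
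\[
dN=\abs{\F_q^*}\le 1+m+(d-1)(N+mdw+dQ^2).
\]
Subtracting $(d-1)N$ and using $w\le N/Q+1$ gives
\[
N\le t+t^3\Big(\frac{N}{Q}+1\Big)+t^2Q^2\le\frac{N}{2}+t+t^3+16\,t^8<\frac{N}{2}+17\,t^8.
\]
Hence $N<34\,t^8$, and so $q=dN+1\le tN<34\,t^9$. This proves Theorem~\ref{thm:explicit}. An odd integer $t>1$ is not a power of $2$, so Theorem~\ref{thm:odd} follows.\qed


\section{Final remarks}

The bound in Theorem~\ref{thm:explicit} does not depend on the coefficient $c$, which may therefore vary with $n$. The theorem also recovers the statement, conjectured in~\cite{SchZho2014} and first proved in~\cite{MulZie2015}, that only powers of $2$ are planar exponents of infinitely many fields $\F_{2^n}$. The cost of avoiding Weil's Theorem is the bound $34\,t^9$ in place of the bound $t^4$ of~\cite{MulZie2015}, a difference that does not affect either of these qualitative results.


\end{document}
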